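\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\newcommand{\V}{\mathcal V}
\newcommand{\F}{\mathcal F}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[theo]{Definition}

\begin{document}
\title{A product formula for the perturbation series\\ of general functional measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Abstract.} A short proof is given of the linked cluster theorem of Djah, Gottschalk and Ouerdiane for generalized Feynman graphs, and of the thermodynamic limit, order by order, of the free energy density and the moment functions. Wick ordered interactions are included. In commuting variables of square zero, the sum over all graphs is a finite product with one factor for each connected graph. Wick ordering, the removal of vacuum graphs and the decay of truncated functions all come from cancelling factors in products of this kind. The proof needs no induction, M\"obius inversion, replicas or symmetry factors.

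\medskip
\noindent{\bf Key words}: {\em Generalized Feynman graphs, linked cluster theorem, Wick ordering, square-zero variables, thermodynamic limit.}

\medskip
\noindent{\bf MSC (2020)}: \underline{82B05}, 81T18, 05A18

\tableofcontents
}

\section{Introduction}

Take two random variables $X,Y$ with covariance $\langle XY\rangle^T$, and two commuting symbols $s,t$ with $s^2=t^2=0$. Multiplying out, one finds
\[
\langle(1+sX)(1+tY)\rangle=(1+s\langle X\rangle)\,(1+t\langle Y\rangle)\,(1+st\langle XY\rangle^T).
\]
Each truncated moment has a factor of its own on the right. A division therefore removes any chosen truncated moment. A logarithm lists the truncated moments one by one, since $\log(1+u)=u$ when $u^2=0$. We show that these two observations carry all the combinatorics of perturbation theory around a general measure.

Djah, Gottschalk and Ouerdiane \cite{DGO}, see also \cite{DGO2}, expand the polynomial perturbations of an arbitrary functional measure into graphs whose ``empty'' vertices stand for truncated moments. Their main result is that the free energy and the truncated moments of the perturbed measure are sums over connected graphs, and that these sums have a thermodynamic (TD) limit in every order if the free measure clusters exponentially \cite[Theorems 6.1, 6.2, 7.1]{DGO}. We prove all of this, together with the graph expansion itself, the Wick ordered versions and the formula for the ordinary moments (their Theorems 3.1 and 5.1 and Corollaries 6.1 and 7.1). Clustering faster than every power is sufficient. The applications in \cite{DGO} to L\'evy fields, ultra-violet problems and charged gases are not discussed here.

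The combinatorial identities have a long history. The formula for truncated moments of products is due to Leonov and Shiryaev \cite{LS}, and its Wick ordered form to Giraitis and Surgailis \cite{GS}. Speed \cite{Sp} derived the former by M\"obius inversion on the partition lattice, which is also the basis of the general linked cluster theorems of Brouder and Patras \cite{BP}. The replica trick, see e.g.\ \cite[Appendix B]{CWD}, reduces a given graph expansion to its connected part in a few lines, but leaves Wick ordering and decay to other arguments. Lukkarinen and Marcozzi \cite{LM} treat Wick ordering by induction. The decay of truncated functions is obtained by induction in \cite[Appendix A]{DGO}; see \cite[Appendix A]{EKS} and \cite{BG} for related estimates.

Our tools are classical too. The algebra of square-zero variables is the subset convolution algebra of Ruelle's algebraic method \cite[Section 4.4]{Ru}, and its logarithm is used to describe cumulants in \cite{AM,Si}. Lemma \ref{product} is a multilinear form of the exponential formula, cf.\ \cite{Fa}. Writing Wick monomials as coefficients of a quotient goes back at least to \cite{GS}. Splitting a configuration at a large gap and averaging over translations are standard devices in the theory of mixing fields.

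What we contribute is the arrangement: generating functions are kept in factorized form, so that one two-line lemma replaces several separate arguments. A single quotient, Eq.\ (\ref{cancel}), gives both Wick ordering and the decay of truncated functions. These take two different inductions in \cite{DGO} (Proposition 5.1 and Appendix A). A single product, Eq.\ (\ref{graphs}), gives the free energy, the moments and the truncated moments at once. It makes unnecessary the interchange of truncation and integration, the theory of connected partitions and the counting of source vertices (Lemmas 6.1, 6.2, Proposition 6.1 and Section 7 of \cite{DGO}). None of the results cited above is used in the proofs.

Section \ref{s2} fixes the setting, and Section \ref{s3} contains the product formula. We apply it to the legs of a graph in Section \ref{s4}, which gives the Feynman rules, and to the full vertices in Section \ref{s5}, which gives the linked cluster theorem. The TD limit is taken in Section \ref{s6}.

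\section{Perturbation series and generalized Feynman graphs}
\label{s2}

Let $\nu_0$ be a probability measure on $\mathcal S'(\R^d)$, with expectation $\langle\cdot\rangle$, such that
\begin{enumerate}
\item $\nu_0$ is carried by continuous functions, so that $\phi(x)$ is jointly measurable in $\phi$ and $x$;
\item $\langle|\phi(x)|^k\rangle<\infty$ for all $k$;
\item $\nu_0$ is invariant under translations.
\end{enumerate}
No mixing is assumed before Section \ref{s6}.

For a finite family of points $(x_\ell)_{\ell\in A}$, not necessarily distinct, put $\phi_A=\prod_{\ell\in A}\phi(x_\ell)$. Let $\mathcal P(A)$ be the set of partitions of $A$ into nonempty blocks. Truncated moments and Wick monomials are defined by the recursions
\begin{align}
\langle\phi_A\rangle&=\sum_{I\in\mathcal P(A)}\ \prod_{B\in I}\langle\phi_B\rangle^T,\label{trunc}\\
\phi_A&=\sum_{B\subseteq A}\wick{\phi_B}\,\langle\phi_{A\setminus B}\rangle .\label{wick}
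\end{align}
Eq.\ (\ref{wick}) is Definition 5.1 of \cite{DGO}, with the terms collected according to the Wick ordered block $B$. The Wick power $\wick{\phi^p}(x)$ is the Wick monomial of $p$ points all equal to $x$. By H\"older's inequality the moments of each order are bounded functions of the points. So are the truncated moments, which are polynomials in them. This justifies every use of Fubini's theorem over bounded sets below.

Fix real numbers $\lambda_0,\dots,\lambda_{\bar p}$. For a bounded measurable set $\Lambda\subset\R^d$, the interaction is either
\[
V_\Lambda=\sum_{p=0}^{\bar p}\lambda_p\int_\Lambda\phi^p(y)\,dy
\qquad\text{or}\qquad
V_\Lambda=\sum_{p=0}^{\bar p}\lambda_p\int_\Lambda\wick{\phi^p}(y)\,dy .
\]
We call these the plain and the Wick ordered case. The objects of perturbation theory are the formal power series
\begin{equation}
\label{series}
\langle\phi_Ae^{-\beta V_\Lambda}\rangle=\sum_{m=0}^\infty\frac{(-\beta)^m}{m!}\langle\phi_AV_\Lambda^m\rangle,\qquad
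Z_\Lambda=\langle e^{-\beta V_\Lambda}\rangle,\qquad
\langle\phi_A\rangle_\Lambda=\frac{\langle\phi_Ae^{-\beta V_\Lambda}\rangle}{Z_\Lambda}.
\end{equation}
The last of these are the moments of the interacting measure. Their truncations $\langle\phi_A\rangle^T_\Lambda$ are defined by (\ref{trunc}) in the ring $\R[[\beta]]$. The variable $\beta$ only records the total degree in the couplings $\lambda_p$, and the series of \cite{DGO} are obtained by putting $\beta=1$.

Given $n,m\geq0$, let $S=\{1,\dots,n+m\}$ be the set of \emph{full vertices}. Those in $O=\{1,\dots,n\}$ are called \emph{outer}, the others \emph{inner}.

\begin{Def}
A \emph{(generalized Feynman) graph} on $T\subseteq S$ is given by the following data. Each outer vertex of $T$ has one leg. Each inner vertex $i\in T$ has $p_i$ labelled legs, for some $p_i\in\{0,\dots,\bar p\}$. The set $L$ of all legs carries a partition $I$.

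The blocks of $I$ are the \emph{empty vertices}, and every leg is drawn as an edge from its full vertex to its block. A \emph{self-contraction} is a block all of whose legs belong to the same inner full vertex. In the Wick ordered case, ``graph'' always means a graph without self-contractions.
\end{Def}

These are the graphs of \cite{DGO}, since an unlabelled empty vertex is determined by the legs attached to it. We also admit $p_i=0$, which is needed if $\lambda_0\neq0$. Let $\F(n,m)$ be the finite set of graphs on $S$, and $\F_c(n,m)$ the subset of nonempty connected graphs. Let $\tilde\F(n,m)$ be the subset of graphs in which every component contains an outer vertex.

\begin{Def}[Feynman rules]
Place each full vertex $i$ of a graph $G$, and all its legs, at a point $x_i\in\R^d$. Put
\[
w_G=\prod_{i\ \rm inner}\lambda_{p_i}\ \prod_{B\in I}\langle\phi_B\rangle^T,
\qquad
\V_\Lambda[G]=\int w_G\prod_{i\ \rm inner}1_\Lambda(x_i)\,dx_i .
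\]
\end{Def}

The value $\V_\Lambda[G]$ is a function of the outer points. It is the product of the values of the components of $G$.

\section{A product formula for the combinatorics of truncation}
\label{s3}

For a commutative ring $R\supseteq\Q$ and a finite set $L$, let
\[
R_L=R[t_\ell:\ell\in L]\,/\,(t_\ell^2:\ell\in L),\qquad t^A=\prod_{\ell\in A}t_\ell .
\]
The monomials $t^A$, $A\subseteq L$, form a basis of $R_L$. The product $t^At^B$ equals $t^{A\cup B}$ if $A\cap B=\emptyset$, and vanishes otherwise. An element without constant term is nilpotent. Hence an element with constant term $1$ has an inverse and a logarithm, both given by terminating series, and the logarithm turns products into sums.

\begin{lem}
\label{product}
Let $F=\prod_\alpha(1+c_\alpha t^{A_\alpha})$ be a finite product, with $c_\alpha\in R$ and $\emptyset\neq A_\alpha\subseteq L$. The coefficient of $t^A$ in $F$ is the sum of $c_{\alpha_1}\cdots c_{\alpha_k}$ over all sets $\{\alpha_1,\dots,\alpha_k\}$ such that $A$ is the disjoint union of $A_{\alpha_1},\dots,A_{\alpha_k}$. Moreover,
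\[
\log F=\sum_\alpha c_\alpha t^{A_\alpha}.
\]
\end{lem}

\begin{proof}
For the first claim, multiply out. For the second, $u=c_\alpha t^{A_\alpha}$ satisfies $u^2=0$, so $\log(1+u)=u$.
\end{proof}

By the first claim, the recursion (\ref{trunc}) says precisely that, for $A\subseteq L$,
\begin{equation}
\label{moments}
M_A:=\sum_{B\subseteq A}\langle\phi_B\rangle\,t^B=\prod_{\emptyset\neq B\subseteq A}\bigl(1+\langle\phi_B\rangle^T\,t^B\bigr).
\end{equation}
If $J_1,\dots,J_k\subseteq L$ are disjoint, cancellation of common factors gives
\begin{equation}
\label{cancel}
\frac{M_L}{M_{J_1}\cdots M_{J_k}}=\prod_{\substack{\emptyset\neq B\subseteq L\\ B\not\subseteq J_1,\,\dots,\,B\not\subseteq J_k}}\bigl(1+\langle\phi_B\rangle^T\,t^B\bigr).
\end{equation}

\section{Feynman rules and Wick ordering}
\label{s4}

Put $X_i=\phi(x_i)$ if $i\in S$ is outer, and $X_i=V_\Lambda$ if it is inner.

\begin{prop}
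\label{rules}
In both the plain and the Wick ordered case, and for every $T\subseteq S$,
\[
\Bigl\langle\prod_{i\in T}X_i\Bigr\rangle=\sum_{G\ {\rm on}\ T}\V_\Lambda[G].
\]
\end{prop}

\begin{proof}
Write out each $V_\Lambda$, take the sums and integrals out of the expectation, and fix the degrees $p_i$ and the points $x_i$. Let $L$ be the set of legs, and $J_i$ the set of legs of the inner vertex $i$. In the plain case it remains to expand $\langle\phi_L\rangle$ by (\ref{trunc}).

For the Wick ordered case, put $E_A=\prod_{\ell\in A}(1+t_\ell\phi(x_\ell))=\sum_{B\subseteq A}\phi_Bt^B$. Eq.\ (\ref{wick}) says that $\sum_{B\subseteq A}\wick{\phi_B}\,t^B=E_A/M_A$. Since different vertices use disjoint sets of variables,
\[
\prod_{i\ \rm outer}\phi(x_i)\prod_{i\ \rm inner}\wick{\phi_{J_i}}
\quad\text{is the coefficient of $t^L$ in}\quad
\frac{E_L}{\prod_{i\ \rm inner}M_{J_i}} .
\]
The denominator is not random and $\langle E_L\rangle=M_L$, so the expectation of this quotient is (\ref{cancel}). By Lemma \ref{product}, its coefficient of $t^L$ is the sum of $\prod_{B\in I}\langle\phi_B\rangle^T$ over the partitions $I$ of $L$ without self-contractions.
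\end{proof}

Inserting the case $T=S$ into (\ref{series}), we obtain the graph expansion.

\begin{theo}
In both cases, and for all $n\geq0$,
\[
Z_\Lambda\langle\phi(x_1)\cdots\phi(x_n)\rangle_\Lambda=\sum_{m=0}^\infty\frac{(-\beta)^m}{m!}\sum_{G\in\F(n,m)}\V_\Lambda[G].
\]
\end{theo}

\section{Linked cluster theorem for the free energy and the moments}
\label{s5}

We now attach one variable $t_i$ to each full vertex. Let $C$ run over the nonempty connected graphs on subsets of $S$, and let $t^C$ be the product of the $t_i$ over the full vertices of $C$. A graph is the same thing as a set of connected graphs on disjoint vertex sets, and $\V_\Lambda$ is multiplicative. Proposition \ref{rules} and Lemma \ref{product} therefore give
\begin{equation}
\label{graphs}
\sum_{T\subseteq S}\Bigl\langle\prod_{i\in T}X_i\Bigr\rangle\,t^T=\prod_C\bigl(1+\V_\Lambda[C]\,t^C\bigr)\qquad\text{in }\R_S .
\end{equation}

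\begin{theo}
\label{lct}
In both the plain and the Wick ordered case, and for all $n\geq1$ and $x_1,\dots,x_n\in\R^d$,
\begin{align}
\log Z_\Lambda&=\sum_{m=1}^\infty\frac{(-\beta)^m}{m!}\sum_{G\in\F_c(0,m)}\V_\Lambda[G],\label{logZ}\\
\langle\phi(x_1)\cdots\phi(x_n)\rangle_\Lambda&=\sum_{m=0}^\infty\frac{(-\beta)^m}{m!}\sum_{G\in\tilde\F(n,m)}\V_\Lambda[G],\label{full}\\
\langle\phi(x_1)\cdots\phi(x_n)\rangle^T_\Lambda&=\sum_{m=0}^\infty\frac{(-\beta)^m}{m!}\sum_{G\in\F_c(n,m)}\V_\Lambda[G].\label{conn}
\end{align}
\end{theo}

\begin{proof}
Fix $n,m\geq0$ and put $\tau=\sum_{i\ \rm inner}t_i$. Then $\tau^k/k!$ is the sum of the $t^K$ over all sets $K$ of $k$ inner vertices, and it vanishes for $k>m$. So the substitution $\beta\mapsto-\tau$ is a ring homomorphism $\sigma:\R[[\beta]]_O\to\R_S$, and it commutes with inverses and logarithms. Explicitly,
\begin{equation}
\label{subst}
\sigma\Bigl(\sum_{A\subseteq O}\ \sum_{k\geq0}f_{A,k}\,t^A\frac{(-\beta)^k}{k!}\Bigr)=\sum_{A\subseteq O}\ \sum_{K\subseteq S\setminus O}f_{A,\sharp K}\,t^{A\cup K}.
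\end{equation}
In particular, the coefficient $f_{O,m}$ of a series is the coefficient of $t^S$ in its image.

By (\ref{subst}), the image of $\sum_{A\subseteq O}\langle\phi_Ae^{-\beta V_\Lambda}\rangle t^A$ is (\ref{graphs}). For $n=0$ this series is $Z_\Lambda$. Hence $\sigma(\log Z_\Lambda)=\sum_C\V_\Lambda[C]t^C$ by Lemma \ref{product}, and the coefficient of $t^S$ gives (\ref{logZ}).

For $n\geq1$, putting the outer variables equal to zero shows that $\sigma(Z_\Lambda)$ is the product of those factors of (\ref{graphs}) for which $C$ has no outer vertex. Division cancels them:
\begin{equation}
\label{rooted}
\sigma\Bigl(\sum_{A\subseteq O}\langle\phi_A\rangle_\Lambda\,t^A\Bigr)=\prod_{C\ {\rm meets}\ O}\bigl(1+\V_\Lambda[C]\,t^C\bigr).
\end{equation}
The coefficient of $t^S$ gives (\ref{full}). Finally take logarithms in (\ref{rooted}). Using (\ref{moments}) for the interacting moments, and Lemma \ref{product} on both sides, we get
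\[
\sigma\Bigl(\sum_{\emptyset\neq A\subseteq O}\langle\phi_A\rangle^T_\Lambda\,t^A\Bigr)=\sum_{C\ {\rm meets}\ O}\V_\Lambda[C]\,t^C .
\]
The coefficient of $t^S$ gives (\ref{conn}).
\end{proof}

\section{TD limit of the perturbation series}
\label{s6}

For disjoint nonempty index sets $X,Y$, let $\dist(X,Y)$ be the least distance $|x_\ell-x_{\ell'}|$ with $\ell\in X$ and $\ell'\in Y$. We say that $\nu_0$ \emph{clusters rapidly} if, for every $q\in\N$,
\begin{equation}
\label{cluster}
|\langle\phi_X\phi_Y\rangle-\langle\phi_X\rangle\langle\phi_Y\rangle|\leq D\,(1+\dist(X,Y))^{-q},
\end{equation}
with $D$ depending only on $q$, $\sharp X$ and $\sharp Y$. The exponential clustering assumed in \cite{DGO} implies this. Below, all $O(\cdot)$ bounds are uniform in the points.

\begin{lem}
\label{decay}
Let $\nu_0$ cluster rapidly, and let $G$ be a connected graph with full vertices at $x_1,\dots,x_N$. Put $r=\max_i|x_i-x_1|$. Then $w_G=O((1+r)^{-q})$ for every $q\in\N$.
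\end{lem}

\begin{proof}
Let $X,Y$ be disjoint and nonempty, and put $\varepsilon=(1+\dist(X,Y))^{-q}$. Write
\[
\frac{M_{X\cup Y}}{M_XM_Y}=1+U,\qquad U=\frac{M_{X\cup Y}-M_XM_Y}{M_XM_Y}.
\]
The coefficients of the numerator of $U$ are the covariances of $\phi_{X'}$ and $\phi_{Y'}$ with $X'\subseteq X$ and $Y'\subseteq Y$. They are $O(\varepsilon)$ by (\ref{cluster}). The coefficients of $(M_XM_Y)^{-1}$ are polynomials in the moments, hence bounded. So the coefficients of $U$, and those of the finite sum $\log(1+U)=U-U^2/2+\cdots$, are $O(\varepsilon)$. By (\ref{cancel}) and Lemma \ref{product}, the coefficient of $t^{X\cup Y}$ in this logarithm is $\langle\phi_{X\cup Y}\rangle^T$. Thus
\begin{equation}
\label{tdecay}
\langle\phi_{X\cup Y}\rangle^T=O\bigl((1+\dist(X,Y))^{-q}\bigr).
\end{equation}

Since $w_G$ is bounded, we may assume $r>0$. The $N$ numbers $|x_i-x_1|$ include $0$ and $r$, so two consecutive ones differ by at least $r/N$. This gap splits the full vertices into two nonempty classes at distance at least $r/N$. As $G$ is connected, some empty vertex has legs in both classes. Its factor in $w_G$ is $O((1+r/N)^{-q})$ by (\ref{tdecay}), and the other factors are bounded.
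\end{proof}

Taking $q>d(N-1)$, we see that the following integrals converge absolutely:
\begin{align*}
\V'[G]&=\int_{\R^{d(m-1)}}w_G(0,u_2,\dots,u_m)\,du_2\cdots du_m, && G\in\F_c(0,m),\\
\V[G]&=\int_{\R^{dm}}w_G(x_1,\dots,x_{n+m})\,dx_{n+1}\cdots dx_{n+m}, && G\in\tilde\F(n,m).
\end{align*}
For the second one, apply Lemma \ref{decay} to each component of $G$, with an outer vertex in the role of $x_1$. By translation invariance, it does not matter which vertex is held at $0$ in the first one.

A sequence of sets $\Lambda$ of positive volume is a \emph{Van Hove sequence} if $|\partial_a\Lambda|/|\Lambda|\to0$ for every $a>0$. Here $\partial_a\Lambda$ is the set of points of $\Lambda$ at distance less than $a$ from its boundary. Limits of formal power series are taken coefficient by coefficient.

\begin{theo}
\label{td}
Let $\nu_0$ cluster rapidly. In both the plain and the Wick ordered case, along every Van Hove sequence,
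\[
\lim\frac{\log Z_\Lambda}{|\Lambda|}=\sum_{m=1}^\infty\frac{(-\beta)^m}{m!}\sum_{G\in\F_c(0,m)}\V'[G].
\]
Along every sequence $\Lambda$ increasing to $\R^d$, the moments and the truncated moments of the interacting measure converge. Their limits are the series (\ref{full}) and (\ref{conn}) with $\V[G]$ in place of $\V_\Lambda[G]$.
\end{theo}

\begin{proof}
By Theorem \ref{lct} it suffices to treat a single graph. For $G\in\tilde\F(n,m)$, dominated convergence gives $\V_\Lambda[G]\to\V[G]$. This covers (\ref{full}), and also (\ref{conn}) because $\F_c(n,m)\subseteq\tilde\F(n,m)$ for $n\geq1$.

For $G\in\F_c(0,m)$, substitute $x_i=x_1+u_i$ and use translation invariance:
\[
\frac{\V_\Lambda[G]}{|\Lambda|}=\int w_G(0,u_2,\dots,u_m)\,\theta_\Lambda(u)\,du,\qquad
\theta_\Lambda(u)=\frac{|\Lambda\cap(\Lambda-u_2)\cap\dots\cap(\Lambda-u_m)|}{|\Lambda|}.
\]
If $a>\max_i|u_i|$, the intersection contains $\Lambda\setminus\partial_a\Lambda$, so $1-|\partial_a\Lambda|/|\Lambda|\leq\theta_\Lambda(u)\leq1$. Hence $\theta_\Lambda\to1$ pointwise, and dominated convergence gives $\V_\Lambda[G]/|\Lambda|\to\V'[G]$.
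\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{AM} J. {\AA}berg, G. Mitchison: \emph{Cumulants and the moment algebra: tools for analysing weak measurements}, arXiv:0812.3359.

\bibitem{BG} M. Bj\"orklund, A. Gorodnik: \emph{Central limit theorems for group actions which are exponentially mixing of all orders}, arXiv:1706.09167.

\bibitem{BP} C. Brouder, F. Patras: \emph{Nonlocal, noncommutative diagrammatics and the linked cluster theorems}, arXiv:1103.2849.

\bibitem{CWD} L. Cywi\'nski, W. M. Witzel, S. Das Sarma: \emph{Pure quantum dephasing of a solid state electron spin qubit in a large nuclear spin bath coupled by long-range hyperfine-mediated interactions}, arXiv:0903.2256.

\bibitem{DGO} S. H. Djah, H. Gottschalk, H. Ouerdiane: \emph{Feynman graph representation of the perturbation series for general functional measures}, arXiv:math-ph/0408031.

\bibitem{DGO2} S. H. Djah, H. Gottschalk, H. Ouerdiane: \emph{Feynman graphs for non-Gaussian measures}, arXiv:math-ph/0501030.

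\bibitem{EKS} L. Erd\H{o}s, T. Kr\"uger, D. Schr\"oder: \emph{Random matrices with slow correlation decay}, arXiv:1705.10661.

\bibitem{Fa} W. G. Faris: \emph{Combinatorics and cluster expansions}, Probab. Surveys {\bf 7} (2010), 157--206.

\bibitem{GS} L. Giraitis, D. Surgailis: \emph{Multivariate Appell polynomials and the central limit theorem}, in: Dependence in Probability and Statistics, Birkh\"auser, Boston 1986, 21--71.

\bibitem{LS} V. P. Leonov, A. N. Shiryaev: \emph{On a method of calculation of semi-invariants}, Theory Probab. Appl. {\bf 4} (1959), 319--329.

\bibitem{LM} J. Lukkarinen, M. Marcozzi: \emph{Wick polynomials and time-evolution of cumulants}, arXiv:1503.05851.

\bibitem{Ru} D. Ruelle: \emph{Statistical Mechanics: Rigorous Results}, Benjamin, New York 1969.

\bibitem{Si} T. Sinclair: \emph{Finite free convolution via reproducing kernels and squarefree algebras}, arXiv:2606.10870.

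\bibitem{Sp} T. P. Speed: \emph{Cumulants and partition lattices}, Austral. J. Statist. {\bf 25} (1983), 378--388.

\end{thebibliography}
}
\end{document}
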